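\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\1{\mathbf{1}}
\def\Id{\mathrm{Id}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\jb}[1]{\langle #1\rangle}
\title{\textbf{A global Gaussian coupling and sharp convergence rates
for Landau type interacting particle systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the particle approximation of nonlinear diffusions whose covariance
matrix is linear in the law. Fontbona, Gu\'erin and M\'el\'eard obtained for
them a pathwise rate which deteriorates with the dimension. For Lipschitz
coefficients and an initial moment of order $q$, we prove that the mean square
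pathwise error is $O(n^{-1+2/q})$ in every dimension, with no density or
ellipticity assumption, and that this exponent is sharp. For the Landau
equation with hard, Maxwell or moderately soft potentials, we obtain the
optimal order $1/n$ for Kac's conservative system. The same order holds for very
soft and Coulomb potentials when the particles interact through an algebraic
cutoff. The proofs rest on an explicit coupling of the noises of all the
particles at once.
\end{abstract}

\section{Introduction and main statements}

Let $\sigma:\RR^d\to\RR^{d\times d}$ and $b:\RR^d\to\RR^d$, and let $X$ solve
\begin{equation}\label{nl}
X_t=X_0+\int_0^t\!\!\int\sigma(X_s-y)W_P(dy,ds)+\int_0^t b(X_s,P_s)\,ds .
\end{equation}
Here $P_t$ is the law of $X_t$, the coordinates of $W_P$ are independent white
noises of intensity $P_t(dy)dt$, and $b(x,\mu)=\int b(x-y)\mu(dy)$. With the
same notation for $a=\sigma\sigma^*$, the martingale part of $X$ has bracket
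$\int_0^ta(X_s,P_s)ds$. For Lipschitz coefficients, \eqref{nl} is well posed and
propagates moments (Funaki \cite{Fu}, Gu\'erin \cite{Gu}). If $d=3$, $\Pi(z)$
denotes the orthogonal projection on $z^\perp$, and
\begin{equation}\label{landau}
\sigma(z)=|z|^{1+\gamma/2}\Pi(z),\qquad b(z)=-2|z|^\gamma z,\qquad -3\le\gamma\le1,
\end{equation}
then $(P_t)$ solves the spatially homogeneous Landau equation. The values
$\gamma=0$ and $\gamma=-3$ correspond to Maxwell molecules and to the Coulomb
potential.

Given $n\ge2$ independent copies $X^1,\dots,X^n$ of this process and independent
Brownian motions $(B^{ik})_{i,k\le n}$ in $\RR^d$, consider the particles
\begin{equation}\label{ps}
Y^i_t=X^i_0+\frac1{\sqrt n}\sum_{k=1}^n\int_0^t\sigma(Y^i_s-Y^k_s)\,d\hat B^{ik}_s
+\frac1n\sum_{k=1}^n\int_0^tb(Y^i_s-Y^k_s)\,ds,
\end{equation}
with one of the two choices
\[
\text{(I)}\quad\hat B^{ik}=B^{ik},\qquad\qquad
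\text{(K)}\quad\hat B^{ik}=(B^{ik}-B^{ki})/\sqrt2 .
\]
System (I) is that of Fontbona, Gu\'erin and M\'el\'eard \cite{FGM}. For the
coefficients \eqref{landau}, (K) is Kac's system \cite{Ca,FG17}, which conserves
momentum and energy almost surely. Fix $T>0$. The problem is to build the $B^{ik}$
so as to control
\[
\cE_n:=\max_{i\le n}\EE\Big(\sup_{t\le T}|Y^i_t-X^i_t|^2\Big).
\]

For (I), Lipschitz coefficients and absolutely continuous $P_t$, the main theorem
of \cite{FGM} gives $\cE_n\le C\int_0^T\EE W_2^2(\nu^n_t,P_t)dt$, where $\nu^n_t$
is the empirical measure of the $X^i_t$. The rate deduced there is $n^{-2/(d+4)}$.
With enough moments, the later estimates of \cite{FG15} turn it into $n^{-1/2}$
for $d\le3$ and $n^{-2/d}$ for $d\ge5$. Fournier \cite{Fo} obtained $n^{-1/2}$ in
all dimensions when $a$ has bounded second derivatives and $P_0$ has four moments.
He also obtained $1/n$ under uniform ellipticity, and $n^{-1}\log n$ for Maxwell
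molecules with degenerate data. Our first result is the following.

\begin{theo}\label{t1}
Assume that $\sigma$ and $b$ are Lipschitz and that $\EE|X_0|^q\le m$ for some
$q\ge2$. For either system there exist independent Brownian motions $(B^{ik})$
such that
\[
\cE_n\le C\,n^{-1+2/q},\qquad C=C(d,q,m,T,\sigma,b).
\]
They are defined on the probability space of the white noises if $P_t$ has a
density for $t>0$, and on an extension of it otherwise. Moreover $\cE_n=O(1/n)$
in each of the following cases:
\begin{itemize}
\item[a)] $\sigma$ is bounded;
\item[b)] $q\ge4$ and $a(x,P_t)\ge\lambda_t\Id$ for all $x$, with
$\int_0^T\lambda_t^{-2/(q-2)}dt<\infty$.
\end{itemize}
\end{theo}

The coefficients \eqref{landau} are Lipschitz only if $\gamma=0$. For (K) and
$\gamma\in[0,1]$, Fournier and Guillin \cite{FG17} proved that the empirical
measure $\mu^n_t$ of the particles satisfies
$\EE W_2^2(\mu^n_t,P_t)\le C_\delta n^{-1/3+\delta}$. They assume finite entropy
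(otherwise $1/3$ becomes $1/4$) and, if $\gamma>0$, an exponential moment. For
$\gamma=0$, Feng, Liu and Wang \cite{FLW} bound the normalized relative entropy
by $Cn^{-1/2}$. For a system of type (I), regularized at an arbitrarily small
scale, Fournier and Hauray \cite{FHa} obtained a rate when $\gamma\in(-1,0)$,
which degenerates as $\gamma\downarrow-1$, and convergence without rate when
$\gamma\in(-2,-1]$. Convergence of (K) for soft potentials is due to Feng and Wang
\cite{FW1} and Tabary \cite{Ta}. Recently Feng and Wang \cite{FW2} proved the
entropy bound $Cn^{-1}\exp(Ct\sqrt{\log n})$ for $\gamma=-3$.

When $\gamma<0$ we use in \eqref{ps}, but not in \eqref{nl}, the Lipschitz
coefficients
\[
\sigma_\varepsilon(z)=(|z|\vee\varepsilon)^{\gamma/2}|z|\,\Pi(z),\qquad
b_\varepsilon(z)=-2(|z|\vee\varepsilon)^\gamma z .
\]
This does not affect the conservation laws.

\begin{theo}\label{t2}
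Let $X$ be a nonlinear process with coefficients \eqref{landau}. Assume that $P_0$
is not a Dirac mass and that $\sup_{t\le T}\EE|X_t|^q<\infty$ for all $q$. On an
extension of the probability space, there exist independent Brownian motions
$(B^{ik})$ such that
\[
\cE_n\le C/n,
\]
with $C$ independent of $n$ and $\varepsilon$, in each of the following cases:
\begin{itemize}
\item[a)] $0\le\gamma\le1$, for system (K), and also for (I) if $\gamma=0$;
\item[b)] $-2\le\gamma<0$, for either system and any $\varepsilon\in(0,n^{-1/3}]$,
if the $P_t$, $t\le T$, have uniformly bounded densities;
\item[c)] $-3\le\gamma<-2$, for either system and $\varepsilon=n^{-\alpha}$ with a
fixed $\alpha\in[\frac14,\frac13)$, if the $P_t$, $t\le T$, have uniformly bounded
and uniformly Lipschitz densities.
\end{itemize}
\end{theo}

Since $\EE W_2^2(\nu^n_t,P_t)\le Cn^{-1/2}$ in dimension three \cite{FG15}, it
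follows that $\sup_{t\le T}\EE W_2^2(\mu^n_t,P_t)\le Cn^{-1/2}$, as for an
independent sample. The proof uses only the drift and the bracket of $X$. In case
a), such a process exists whenever $P_0$ has all its moments \cite{FG17}. For
$\gamma<0$, one is associated by the superposition principle \cite{Tr} with the
global smooth solutions of Guillen and Silvestre \cite{GS}. For $\gamma=-3$, our
assumptions hold for instance for the data of \cite[Proposition 1.6]{FW2}.

Neither theorem can be improved by another choice of coupling.

\begin{theo}\label{t3}
\begin{itemize}
\item[i)] Let $d=1$, $\sigma(z)=z$, $b=0$ and $q\ge2$. There is $c>0$ and, for each
$n$, an initial law with $\EE|X_0|^q=1$, such that every coupling of $Y^1$ and
$X^1$ satisfies $\EE\sup_{t\le T}|Y^1_t-X^1_t|^2\ge c\,n^{-1+2/q}$.
\item[ii)] In each situation of Theorem \ref{t2}, there is $c>0$ such that, for all
$n$, every coupling of $(Y^i)_{i\le n}$ and $(X^i)_{i\le n}$ satisfies
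$\cE_n\ge c/n$.
\end{itemize}
\end{theo}

We treat only independent initial data and bounded time intervals. We have not
removed the cutoff in case c). Thus, for $\gamma=-3$, Theorem \ref{t2} does not
contain the result of \cite{FW2}: it is pathwise and has no loss in $n$, whereas
\cite{FW2} deals with fixed time laws of the system without cutoff.

Let us describe the idea. In \cite{FGM} the white noise is transported from $P_t$
to $\nu^n_t$, and the error is the cost of that transport. However, the particles
feel their noise only through its covariance matrix $A$ on $\RR^{nd}$, while
$(X^1,\dots,X^n)$ has a block diagonal covariance $D$. We couple the two noises so
that their difference has covariance $(A-D)(A+D)^{-1}(A-D)$. The diagonal blocks of
$A-D$ are of order $n^{-1/2}$ and the other ones of order $n^{-1}$, so that each
particle sees a mean square error of order $1/n$. A coupling of Gaussian laws was
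already used in \cite{FG17}, one particle at a time. It produces dependent
nonlinear processes, which must then be decoupled. Working in $\RR^{nd}$ avoids
that step.

Sections 2 and 3 contain the coupling. Theorem \ref{t1} is proved in Section 4,
Theorem \ref{t2} in Sections 5 and 6, and Theorem \ref{t3} in Section 7.

Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|_p$ is
the norm of $L^p(\PP)$, and $\jb x=(1+|x|^2)^{1/2}$. The \emph{rate} of a continuous
local martingale is the time derivative of its bracket matrix. We write
$x_{ik}=x_i-x_k$, $X^{ik}=X^i-X^k$, $Y^{ik}=Y^i-Y^k$ and $\Delta^i=Y^i-X^i$.
Constants $c,C>0$ never depend on $n$ or $\varepsilon$.

\section{A coupling of two Gaussian vectors}

For nonnegative symmetric matrices $A,D$ of the same size, set
\[
\Gamma(A,D)=(A-D)(A+D)^+(A-D),
\]
where $^+$ denotes the Moore--Penrose inverse, which is a Borel map.

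\begin{lem}\label{gam}
We have $\Gamma(A+A',D+D')\le\Gamma(A,D)+A'+D'$ for all $A',D'\ge0$. If the range
of $A$ is contained in that of $D$, then $\Gamma(A,D)\le(A-D)D^+(A-D)$.
\end{lem}

\begin{proof}
The range of $A-D$ lies in that of $A+D$, so that
\[
u^*\Gamma(A,D)u=\sup_v\,\{2v^*(A-D)u-v^*(A+D)v\}.
\]
The first claim follows from $2v^*A'u-v^*A'v\le u^*A'u$ and
$-2v^*D'u-v^*D'v\le u^*D'u$. For the second one, drop the term $-v^*Av$.
\end{proof}

\begin{lem}\label{refl}
Let $A=SS^*$ for a rectangular matrix $S$. Put $\Lambda=2S^*(A+D)^+$ and
$\Theta=\Id-\Lambda S$. Then
\[
\Lambda D\Lambda^*+\Theta\Theta^*=\Id,\qquad
(S\Lambda-\Id)D(S\Lambda-\Id)^*+S\Theta\Theta^*S^*=\Gamma(A,D).
\]
\end{lem}

\begin{proof}
Let $G=A+D$. We have $\Theta\Theta^*=\Id-4S^*G^+S+4S^*G^+AG^+S$ and
$\Lambda D\Lambda^*=4S^*G^+DG^+S$. Since $G^+GG^+=G^+$, the first identity holds.
The left side of the second one is therefore $G-2AG^+D-2DG^+A$. It remains to
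expand $G=(A+D)G^+(A+D)$.
\end{proof}

The cross covariance $S\Lambda D=2A(A+D)^+D$ of this coupling is the harmonic mean
of $A$ and $D$, that is, twice the parallel sum of Anderson and Duffin \cite{AD}.

\section{Construction of the Brownian motions}

We now write $X=(X^i)_{i\le n}$, $Y=(Y^i)_{i\le n}$, and put \eqref{ps} in the form
$dY=S(Y)dB+\beta(Y)dt$, where $B$ takes values in $\RR^{n^2d}$. For (I) and (K)
respectively, the quadratic form of $A(x)=S(x)S(x)^*$ is
\begin{equation}\label{form}
\frac1n\sum_{i,k}|\sigma(x_{ik})^*u_i|^2,\qquad
\frac1n\sum_{i<k}|\sigma(x_{ik})^*u_i-\sigma(x_{ki})^*u_k|^2 .
\end{equation}
Thus $A_{ii}=\frac1n\sum_{k\ne i}a(x_{ik})$, plus $a(0)/n$ for (I). For $k\neq i$,
the block $A_{ik}$ is $0$ for (I) and $-\frac1n\sigma(x_{ik})\sigma(x_{ki})^*$ for
(K). The martingale part $M$ of $X$ has rate $D_t=\mathrm{diag}(a(X^i_t,P_t))$.

We need an auxiliary Brownian motion $Z$ in $\RR^{n^2d}$ with $[Z,M]=0$. In general
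we extend the space and take $Z$ independent of $X$. The next lemma is used only for
the assertion of Theorem \ref{t1} about the probability space.

\begin{lem}
If $P_t$ has a density for $t>0$, such a $Z$ exists on the original space.
\end{lem}

\begin{proof}
Let $F_t$ be the distribution function of the first coordinate under $P_t$. The
functions $\sqrt2\cos(\pi lF_t(y_1))$, $1\le l\le n^2d+d$, are Borel in $(t,y)$ and
orthonormal in $L^2(P_t)$. Their integrals against one coordinate of the white noise
of $X^1$ form a Brownian motion $\zeta$. We have $[\zeta,M^i]=0$ for $i\ge2$, and
$d[\zeta,M^1]=J_tdt$ for a predictable matrix $J_t$ with $d$ columns. The
Gram--Schmidt procedure gives a predictable matrix $O_t$ with $n^2d$ orthonormal
rows and $O_tJ_t=0$. Take $Z=\int O\,d\zeta$.
\end{proof}

\begin{prop}\label{bm}
Let $S_t$ be a continuous adapted process of $nd\times n^2d$ matrices, and let
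$\Lambda_t,\Theta_t$ be associated with $(S_t,D_t)$ as in Lemma \ref{refl}. Then
\begin{equation}\label{defB}
B_t=\int_0^t\Lambda_s\,dM_s+\int_0^t\Theta_s\,dZ_s
\end{equation}
is a standard Brownian motion of the underlying filtration, and
$N_t=\int_0^tS_s\,dB_s-M_t$ has rate $\Gamma(S_tS_t^*,D_t)$.
\end{prop}

\begin{proof}
The vector stochastic integrals exist because $\Lambda D\Lambda^*\le\Id$ and
$\Theta\Theta^*\le\Id$. The identities of Lemma \ref{refl} give the rates of $B$
and $N$, and L\'evy's theorem applies.
\end{proof}

Formula \eqref{defB} has the usual form of a co-adapted coupling, see e.g.\
\cite{Ke}. In Sections 4 and 5 we take $S_t=S(X_t)$ and let $Y$ be the strong
solution of \eqref{ps} driven by $B$. With $r^i_t=\beta_i(X_t)-b(X^i_t,P_t)$, we get
\begin{equation}\label{approx}
dX=S(X)\,dB+\beta(X)\,dt-dN-r\,dt .
\end{equation}
In other words, the independent copies solve the particle system up to the errors
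$N$ and $r$. We denote by $e_i(t)=\tr\Gamma(A(X_t),D_t)_{ii}$ the trace of the rate
of $N^i$.

\section{Convergence rates for Lipschitz coefficients}

Let $\xi_1,\dots,\xi_n$ be independent with law $\mu$. For a vector valued function
$F$, write $\bar F(x)=\int F(x,y)\mu(dy)$. Rosenthal's inequality, applied
conditionally on $\xi_i$, gives for $p\ge2$
\begin{align}
\Big\|\frac1n\sum_{k\ne i}F(\xi_i,\xi_k)-\bar F(\xi_i)\Big\|_p
&\le\frac C{\sqrt n}\big\|\overline{|F|^2}(\xi_1)^{1/2}\big\|_p
+\frac{C}{n^{1-1/p}}\|F(\xi_1,\xi_2)\|_p\label{ros}\\
&\le\frac{2C}{\sqrt n}\|F(\xi_1,\xi_2)\|_p.\label{mz}
\end{align}

\begin{prop}\label{cons}
Fix $t$. Let $h(z)=|\sigma(z)|^2\vee|\sigma(-z)|^2$ and $H=h(X^{12}_t)$.
\begin{itemize}
\item[i)] For all $R\ge0$, we have $\EE e_i\le C(1+R)/n+2\EE(H\1_{H>R})$.
\item[ii)] If $a(\cdot,P_t)\ge\lambda\Id$ with $\lambda>0$, then for $p\ge1$ and
$0\le\theta<1$,
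\[
\|e_i\|_p\le\frac Cn\Big(1+\lambda^{\theta/p-1}
\big(\EE H^{\frac{2p-\theta}{1-\theta}}\big)^{\frac{1-\theta}p}\Big).
\]
\end{itemize}
\end{prop}

\begin{proof}
For $R\in[0,\infty]$, let $\tilde\sigma=\sigma\1_{h\le R}$. Define $\tilde a$,
$\tilde A$ and $\tilde D=\mathrm{diag}(\tilde D_i)$ from $\tilde\sigma$, omitting
in $\tilde A$ the terms $k=i$. Since $h$ is even, $\tilde A$ is obtained by deleting
terms in \eqref{form}. Hence $\tilde A\le A$, and clearly $\tilde D\le D$. Almost
surely, for $k\neq i$, the range of $\tilde\sigma(X^{ik})$ lies in that of
$\tilde D_i=\EE(\tilde a(X^{ik})\mid X^i)$. So the range of $\tilde A$ lies in that
of $\tilde D$, and Lemma \ref{gam} yields
\[
e_i\le\tilde e_i+\tr(A-\tilde A+D-\tilde D)_{ii},\qquad
\tilde e_i:=\sum_{k}\big|(\tilde D_k^+)^{1/2}(\tilde A-\tilde D)_{ki}\big|^2 .
\]
The trace term has expectation at most $h(0)/n+2\EE(H\1_{H>R})$, and it is at most
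$h(0)/n$ if $R=\infty$.

For $k\ne i$, put $\ell_{ik}=|(\tilde D_i^+)^{1/2}\tilde\sigma(X^{ik})|^2$. No
ellipticity is needed to control it, because
\[
\EE(\ell_{ik}\mid X^i)=\tr(\tilde D_i^+\tilde D_i)\le d .
\]
Each term $k\ne i$ of $\tilde e_i$ is at most $n^{-2}\ell_{ki}h(X^{ki})$. To the term
$k=i$ we apply \eqref{mz} with exponent $2p$ and
$F=(\tilde D_i^+)^{1/2}\tilde a(X^{ik})$, for which $|F|^2\le\ell_{ik}h(X^{ik})$.
Altogether,
\[
\|\tilde e_i\|_p\le Cn^{-1}\|\ell_{12}H\|_p .
\]
Part i) follows from $\ell_{12}H\le R\ell_{12}$. For ii), take $R=\infty$. Then
$\ell_{12}\le H/\lambda$, so
$(\ell_{12}H)^p\le\lambda^{\theta-p}\ell_{12}^\theta H^{2p-\theta}$, and we conclude
by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $u(t)=\max_i\EE\sup_{s\le t}|\Delta^i_s|^2$, which is finite. For fixed $i$,
the $\hat B^{ik}$, $k\ne i$, are independent standard Brownian motions in both
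systems. Subtracting \eqref{approx} from \eqref{ps}, and using Doob's inequality and
the Lipschitz property, we get
\[
u(t)\le C\int_0^tu(s)\,ds+C\int_0^T\EE\big(e_1(s)+|r^1_s|^2\big)ds .
\]
By \eqref{mz}, $\EE|r^1_s|^2\le C/n$. Gronwall's lemma then gives
$\cE_n\le C/n+C\int_0^T\EE e_1(s)ds$.

Now $\EE H^{q/2}\le C$ on $[0,T]$, so that $\EE(H\1_{H>R})\le CR^{1-q/2}$. The
general bound follows from Proposition \ref{cons} i) with $R=n^{2/q}$. In case a),
take $R=\sup h$. In case b), use part ii) with $p=1$ and $\theta=(q-4)/(q-2)$.
\end{proof}

\section{Maxwell molecules and hard potentials}

We work under the assumptions of Theorem \ref{t2} a). By the
Burkholder--Davis--Gundy (BDG) inequality, $\sup_{t\le T}|X^1_t|$ has all its
moments.

\begin{lem}\label{ell}
For $t\le T$ and $x\in\RR^3$, we have $a(x,P_t)\ge c\,t^{1+\gamma/2}\Id$.
\end{lem}

\begin{proof}
Let $z=X^{12}_t$ and, for a unit vector $\nu$, let $u(t)=\EE|\Pi(\nu)z|^2$. We have
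$\nu^*a(z)\nu=|z|^\gamma|\Pi(\nu)z|^2$ and $\tr a(z)=2|z|^{2+\gamma}$. It\^o's formula
and the oddness of $b$ give
\[
u'(t)=2\,\EE\big[|z|^\gamma(2|z|^2-3|\Pi(\nu)z|^2)\big].
\]
Summing over an orthonormal basis shows that $\EE|z|^2$ is constant, and it is
positive. By the Jensen and Cauchy--Schwarz inequalities, $u'\ge c-C\sqrt u$. Thus
$u'\ge c/2$ whenever $u$ is below a fixed positive level, and $u(t)\ge c't$ on
$[0,T]$, uniformly in $\nu$. Finally,
\[
\nu^*a(x,P_t)\nu\ge\EE|\Pi(\nu)(x-X^1_t)|^{2+\gamma}\ge(u(t)/2)^{1+\gamma/2}.\qedhere
\]
\end{proof}

For $\gamma=0$, Theorem \ref{t1} b) now gives $\cE_n\le C/n$ for both systems, and
a single moment of order $q>4$ is enough. From now on $\gamma\in(0,1]$ and the system
is (K). It has a global strong solution, since its coefficients are locally
Lipschitz and $\sum_i|Y^i|^2$ is conserved. Let $\delta_i^2=e_i+|r^i|^2$. Lemma
\ref{ell}, Proposition \ref{cons} ii) with $p=2$, $\theta=3/4$, and \eqref{mz} give
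\begin{equation}\label{delta}
\|\delta_i^2(t)\|_2\le Cn^{-1}t^{-15/16}.
\end{equation}

We next recall a Povzner type computation (cf.\ \cite{DV,FG17}). Let $p\ge4$,
$\varphi(x)=\jb x^p$, $z=x-x_*$ and
$\mathcal L\varphi(x,x_*)=b(z)\cdot\nabla\varphi(x)+\frac12\tr(a(z)\nabla^2\varphi(x))$.
We have $|z|^2-2z\cdot x=\jb{x_*}^2-\jb x^2$ and
\begin{equation}\label{wedge}
|\sigma(z)x|=|z|^{\gamma/2}|x\wedge x_*|\le|z|^{\gamma/2}|x||x_*|.
\end{equation}
Hence $\mathcal L\varphi\le|z|^\gamma(-p\jb x^p+\frac{p^2}2\jb x^{p-2}\jb{x_*}^2)$.
Since $\big||z|^\gamma-\jb x^\gamma\big|\le\jb{x_*}^\gamma+1\le2\jb{x_*}^\gamma$,
\begin{equation}\label{pov}
\mathcal L\varphi\le-p\jb x^{p+\gamma}
+C_p\big(\jb x^p\jb{x_*}^2+\jb x^{p-2}\jb{x_*}^3\big).
\end{equation}

\begin{lem}\label{mom}
Let $m_p(t)=\frac1n\sum_i\jb{Y^i_t}^p$. For each $p\ge4$ there is $C$ such that
$\sup_{t\le T}\EE m_p(t)\le C$ and $\PP(\sup_{t\le T}m_p(t)\ge C)\le Cn^{-2}$.
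Moreover $\EE\sup_{t\le T}|Y^1_t|^4\le C$.
\end{lem}

\begin{proof}
By H\"older's inequality, $m_{p-2}m_4\le m_pm_2$ and $m_{p+\gamma}\ge m_p^{1+\gamma/p}$.
So by \eqref{pov} the drift of $m_p$ is at most
$-pm_p^{1+\gamma/p}+Cm_2m_p\le Cm_2^{1+p/\gamma}$. As $m_2$ is conserved,
\[
m_p(t)\le m_p(0)+Cm_2(0)^{1+p/\gamma}+\cM_t,
\]
where $\cM$ has rate at most $Cm_{2p+1}/n$. It is a true martingale because
$|Y^i|^2\le nm_2(0)$. This proves the first claim for all $p$, and then
$\EE\sup_{t\le T}|\cM_t|^4\le Cn^{-2}$. The second claim follows, since $m_p(0)$ and
$m_2(0)$ are averages of i.i.d.\ variables with all moments. The last one follows
from the first by BDG and exchangeability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} a)]
We use an idea of Fournier and Heydecker \cite{FHe}: in a weighted distance, the
negative term of \eqref{pov} absorbs the growth of the Lipschitz constants. Let
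$\Phi(x,y)=(\varphi(x)+\varphi(y))|x-y|^2$ and
$\bar\Phi_t=\frac1n\sum_i\Phi(X^i_t,Y^i_t)$.

\smallskip
\emph{Step 1: the terms without $N$ and $r$.} By \eqref{approx} and It\^o's formula,
these terms contribute $n^{-2}\sum_{i,k}\mathcal G(X^i,Y^i,X^k,Y^k)$ to the drift of
$\bar\Phi$. Here, with $u=y-x$, $u_*=y_*-x_*$, $z=x-x_*$ and $z'=y-y_*$,
\begin{align*}
\mathcal G(x,y,x_*,y_*)={}&|u|^2\big(\mathcal L\varphi(x,x_*)+\mathcal L\varphi(y,y_*)\big)\\
&+(\varphi(x)+\varphi(y))\big(2u\cdot(b(z')-b(z))+|\sigma(z')-\sigma(z)|^2\big)\\
&+2u^*(\sigma(z')-\sigma(z))\big(\sigma(z)\nabla\varphi(x)+\sigma(z')\nabla\varphi(y)\big).
\end{align*}
Let $V=\jb x\vee\jb y$ and $V_*=\jb{x_*}\vee\jb{y_*}$. We use \eqref{pov},
\eqref{wedge}, $\gamma\le1$ and $|\nabla b(z)|+|\nabla\sigma(z)|^2\le C|z|^\gamma$.
The three lines are respectively at most
\begin{gather*}
(-pV^{p+\gamma}+C_pV^pV_*^3)|u|^2,\qquad
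C_0V^p(V^\gamma+V_*^\gamma)(|u|^2+|u_*|^2),\\
C_pV^pV_*^2(|u|^2+|u_*|^2),
\end{gather*}
where $C_0$ does not depend on $p$. Fixing $p\ge C_0\vee4$, we obtain
\[
\mathcal G\le C\big(V_*^{p+1}\Phi(x,y)+V^{p+1}\Phi(x_*,y_*)\big).
\]
Let $V_i=\jb{X^i}\vee\jb{Y^i}$ and
$\tau=T\wedge\inf\{t:\frac1n\sum_iV_i^{p+1}\ge C_1\}$. Before $\tau$, the above
contribution is at most $C\bar\Phi$. For $C_1$ large, $\PP(\tau<T)\le Cn^{-2}$, by
Lemma \ref{mom} and because the $\sup_{t\le T}\jb{X^i_t}^{p+1}$ are i.i.d.\ with all
moments.

\smallskip
\emph{Step 2: the terms with $N$ or $r$.} Let
$s_i^2=\frac1n\sum_k|\sigma(Y^{ik})-\sigma(X^{ik})|^2$. Before $\tau$, we have
$\frac1n\sum_is_i^2\le C\bar\Phi$ and
$\frac1n\sum_k(|\sigma(X^{ik})|^2+|\sigma(Y^{ik})|^2)\le CV_i^3$. Omit the index $i$.
By the product rule and the Kunita--Watanabe inequality, the remaining terms in the
drift of $\Phi(X^i,Y^i)$ are at most a constant times
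\[
|\Delta|^2(V^{p-1/2}\delta+V^{p-2}\delta^2)+V^p(|\Delta|\delta+s\delta+\delta^2)
+V^{p-1}|\Delta|(V^{3/2}\delta+s\delta+\delta^2).
\]
Since $|\Delta|\le2V$, they are bounded by $|\Delta|^2+s^2+CV^{2p+2}\delta^2$. By
\eqref{delta} and Lemma \ref{mom}, $\EE(V^{2p+2}\delta^2)\le Cn^{-1}t^{-15/16}$, which
is integrable in time.

\smallskip
\emph{Step 3: conclusion.} Gronwall's lemma gives $\EE\bar\Phi_{t\wedge\tau}\le C/n$.
By \eqref{approx}, \eqref{delta} and Doob's inequality,
\[
\frac1n\sum_i\EE\sup_{t\le\tau}|\Delta^i_t|^2
\le\frac Cn+\frac C{n^2}\,\EE\int_0^\tau\sum_{i,k}(V_i+V_k)^2(|\Delta^i|^2+|\Delta^k|^2)dt.
\]
The last term is at most $C\,\EE\int_0^\tau\bar\Phi_t\,dt\le C/n$. By Lemma \ref{mom}
and the Cauchy--Schwarz inequality, the event $\{\tau<T\}$ contributes at most
$C\PP(\tau<T)^{1/2}\le C/n$. Finally, $Z$ is independent of $X$ and \eqref{defB}
commutes with relabelling. The pairs $(X^i,Y^i)$ are therefore exchangeable, and the
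bound holds for each $i$.
\end{proof}

\section{Soft and Coulomb potentials}

We now prove parts b) and c) of Theorem \ref{t2}. Let $f_t$ be the density of $P_t$.
Put $\eta=n^{-1/3}$ in case b), $\eta=\varepsilon$ in case c), and
$|z|_\eta=|z|\vee\eta$. A subscript $\eta$ or $\varepsilon$ on $a,S,A,\beta$ refers
to the regularized coefficients. Almost everywhere,
\begin{equation}\label{lip}
|\nabla b_\eta(z)|+|\nabla\sigma_\eta(z)|^2\le C|z|_\eta^\gamma,\qquad
|\nabla a_\eta(z)|\le C|z|_\eta^{1+\gamma}.
\end{equation}
As in the work of Lazarovici and Pickl \cite{LP} on the Vlasov--Poisson equation, we
shall show that, with high probability, no particle moves further than $\eta$ from
its nonlinear copy.

We begin with three elementary facts. First, for $m\ge0$ and $0\le s<3$,
\begin{equation}\label{conv}
\int\jb y^m|x-y|^{-s}f_t(y)\,dy\le C\jb x^{-s}.
\end{equation}
On $\{|x-y|\ge\jb x/2\}$ this follows from the moment bounds. Elsewhere
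$\jb y\ge\jb x/2$, and we use H\"older's inequality, $\jb y^{m+s}f_t$ being bounded in
every $L^p(\RR^3)$, $1\le p<\infty$. In particular
$|b(x,P_t)|^2+|a(x,P_t)|\le C\jb x^2$, and $\sup_{t\le T}|X^1_t|$ has all its moments.

Second, let $G_t(x)=\int|x-y|^\gamma(x-y)(x-y)^*f_t(y)dy$. Then
\begin{equation}\label{ell2}
G_t(x)\ge c\jb x^\gamma\Id,\qquad a(x,P_t)=(\tr G_t(x))\Id-G_t(x)\ge c\jb x^\gamma\Id .
\end{equation}
Indeed, a fixed ball has $P_t$-mass at least $3/4$, and its intersection with any slab
$\{y:|(x-y)\cdot\nu|\le c\}$, $|\nu|=1$, has mass at most $1/4$ if $c$ is small.

Third, $U=n+\sum_i|Y^i|^2$ is a local martingale, because
$z\cdot b_\varepsilon(z)+\tr a_\varepsilon(z)=0$. Since
$|a_\varepsilon(z)|\le C(n+|z|^2)$, its rate is at most $CU^2$. Hence
\begin{equation}\label{crude}
\EE\sup_{t\le T}|Y^i_t|^4\le Cn^2 ,
\end{equation}
and we may assume that $n$ is large.

\subsection*{Estimates on the independent copies}

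Let $g(z)=\jb z^2+|z|_\eta^{-1}$, so that $|a_\eta(z')|\le Cg(z)$ if $|z-z'|\le\eta$. In
this section $r^i_t=\beta_{\eta,i}(X_t)-b(X^i_t,P_t)$, and
\[
\hat e_i=\jb{X^i}^3\Big|\frac1n\sum_ka_\eta(X^{ik})-a(X^i,P_t)\Big|^2
+\frac1{n^2}\sum_{k\ne i}\jb{X^k}^3g(X^{ik})^2 .
\]
By Lemma \ref{gam} and \eqref{ell2}, whenever $\max_k|y_k-X^k_t|\le\eta/2$,
\begin{equation}\label{row}
\tr\Gamma(A_\eta(y),D_t)_{ii}\le C\hat e_i
+C\jb{X^i}^{-\gamma}\Big|\frac1n\sum_k\big(a_\eta(y_{ik})-a_\eta(X^{ik})\big)\Big|^2 .
\end{equation}

\begin{lem}\label{cons2}
For all $p\ge6$, we have $\sup_{t\le T}\|\hat e_i(t)\|_p\le C/n$ and
$\big\|\sup_{t\le T}|\int_0^tr^i_sds|\big\|_p\le C/\sqrt n$.
\end{lem}

\begin{proof}
We have
\[
|(a_\eta-a)(x,P_t)|+|(b_\eta-b)(x,P_t)|\le C\eta^2\le Cn^{-1/2}.
\]
Indeed, the first term is $O(\eta^{5+\gamma})$. The second one is $O(\eta^{4+\gamma})$,
and even $O(\eta^{5+\gamma})$ in case c), since $b_\eta-b$ is odd and $f_t$ is Lipschitz.

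Next, $g(z)\le2n^{1/3}\jb z^2$ and $\int\jb y^mg(x-y)^2f_t(y)dy\le C\jb x^4$ by
\eqref{conv}. For exponents at least $6$, the right side of \eqref{ros} is thus
$O(n^{-1/2})$ for $F=a_\eta(x-y)$, and $O(1)$ for $F=\jb y^3g(x-y)^2$. With H\"older's
inequality, this proves the bound on $\hat e_i$.

Since $b$ need not be locally square integrable, we treat $r^i$ after integrating in
time. We claim that $\int_0^T|X^{12}_t|^{-2}dt$ has all its moments. For $0<\delta\le1$,
let $z=X^{12}$, $\rho=(|z|^2+\delta^2)^{1/2}$, $I=\int_0^T\rho^{-2}dt$ and
$\Xi=\sup_{t\le T}(\jb{X^1_t}+\jb{X^2_t})$. The martingale part of $z$ has rate
$Q=(\tr G)\Id-G$, with $G=G_t(X^1_t)+G_t(X^2_t)$. By \eqref{ell2},
\[
\tfrac12\tr(Q\nabla^2\log\rho)=\rho^{-4}(\delta^2\tr G+z^*Gz)\ge c\,\Xi^{-3}\rho^{-2}.
\]
It\^o's formula for $\log\rho$ gives
\[
I\le C\,\Xi^3\big(\Xi+\log^+(1/|z_0|)+\Xi I^{1/2}+|\cM_T|\big),\qquad[\cM]_T\le C\,\Xi^2I .
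\]
As $f_0$ is bounded, $\log^+(1/|z_0|)$ has all its moments. The H\"older and BDG
inequalities yield $\|I\|_p\le C+C\|I\|_p^{1/2}$, uniformly in $\delta$. Since $I$ is
bounded for each $\delta$, the claim follows by letting $\delta\to0$.

Given the path $X^i$, the processes $F^k_t=\int_0^tb_\eta(X^{ik}_s)ds$, $k\ne i$, are
i.i.d.\ with mean $\int_0^tb_\eta(X^i_s,P_s)ds$. Let $V^k_t$ be the variation of $F^k$ on
$[0,t]$. Since $|b_\eta(z)|\le2(|z|^{-2}+|z|)$, the claim gives $\|V^k_T\|_p\le C$. By
symmetrization, it suffices to show that
$\|\sup_t|\sum_k\epsilon_kF^k_t|\|_p\le C\sqrt n$ for independent random signs
$\epsilon_k$. With $\phi(t)=\sum_kV^k_TV^k_t$, we have
$\sum_k|F^k_t-F^k_s|^2\le\phi(t)-\phi(s)$ for $s\le t$. Given $X$, Khintchine's
inequality and Kolmogorov's criterion in the time scale $\phi$ bound the $p$-th moment
of the supremum by $C\phi(T)^{p/2}$. Finally, $\EE\phi(T)^{p/2}\le Cn^{p/2}$.
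\end{proof}

\subsection*{Regular configurations}

Define
\[
(\omega(z),\cK(z))=\begin{cases}(|z|_\eta^\gamma,\ 0)&\text{if }\gamma>-3,\\
(\eta|z|_\eta^{-4},\ \nabla b(z)\1_{|z|>\eta})&\text{if }\gamma=-3.\end{cases}
\]
For $\gamma=-3$, the kernel $\nabla b(z)=-2|z|^{-3}(\Id-3zz^*/|z|^2)$ has mean zero on
spheres. Distinguishing $|z|\le3\eta$ from $|z|>3\eta$, we get in all cases
\begin{equation}\label{tay}
|\nabla b_\eta(z')-\cK(z)|+|\cK(z')-\cK(z)|\le C\omega(z)\quad\text{if }|z'-z|\le\eta .
\end{equation}

Let $L=n^{1/20}$ and let $C_1$ be a large constant. We call $x\in(\RR^3)^n$
\emph{regular} if for every $i$ we have $|x_i|\le L$ and, in case b),
\begin{equation}\label{regb}
\#\{k:|x_{ik}|\le4\eta\}\le L,\qquad\frac1n\sum_{k\ne i}|x_{ik}|_\eta^{-2}\le C_1,
\end{equation}
or, in case c),
\begin{equation}\label{regc}
\frac1n\sum_{k\ne i}\Big((\jb{x_i}+\jb{x_k})^{-\gamma/2}|x_{ik}|_\eta^{1+\gamma}+\omega(x_{ik})\Big)
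+\Big|\frac1n\sum_{k\ne i}\cK(x_{ik})\Big|\le C_1 .
\end{equation}
In both cases $\frac1n\sum_k\omega(x_{ik})\le C$, the term $k=i$ included.

\begin{lem}\label{reg}
For all $m$, we have $\sup_{t\le T}\PP(X_t\text{ is not regular})\le C_mn^{-m}$.
\end{lem}

\begin{proof}
The variables $|X^i_t|$ have bounded moments of all orders. So do the cardinalities in
\eqref{regb}, which are, up to one unit, conditionally binomial with mean at most
$Cn\eta^3=C$.

Each function $F(x,y)$ averaged in \eqref{regb} or \eqref{regc} satisfies $|\bar F|\le C$.
This follows from \eqref{conv}, using $1+\gamma/2\le0$ for the weighted term. When
$\gamma=-3$ we also use $\int\omega\le C$, and the cancellation of $\cK$ with the
Lipschitz bound on $f_t$. Moreover $|F|\le Cn^{1-\delta}\jb x^2\jb y^2$, with
$\delta=1/3$ in case b) and $\delta=1-3\alpha$ in case c). By \eqref{conv}, taking $s$
close to $3$ if necessary, $\int\jb y^2|F|f_t\,dy\le Cn^{\delta/2}\jb x^2$. The right side
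of \eqref{ros} is therefore $O(n^{-\delta/4})$ for all large $p$. We conclude by Markov's
inequality and a union bound.
\end{proof}

Write $|v|_{(p)}=(\frac1n\sum_i|v_i|^p)^{1/p}$. We shall use Schur's test: a symmetric
matrix with nonnegative entries and row sums at most $C$ has norm at most $C$ for every
$|\cdot|_{(p)}$. The Coulomb case of the next lemma follows a stability argument from the
theory of vortex methods \cite{BM}.

\begin{lem}\label{drift}
Let $x$ be regular, and let $|y_i-x_i|\vee|y'_i-x_i|\le\eta/2$ for all $i$. Then
$|\beta_\eta(y)-\beta_\eta(y')|_{(p)}\le C_p|y-y'|_{(p)}$ for $1<p<\infty$.
\end{lem}

\begin{proof}
Let $v=y-y'$. By \eqref{tay},
\[
\Big|\beta_{\eta,i}(y)-\beta_{\eta,i}(y')-\frac1n\sum_k\cK(x_{ik})(v_i-v_k)\Big|
\le\frac Cn\sum_k\omega(x_{ik})(|v_i|+|v_k|).
\]
By Schur's test and \eqref{regc}, it only remains to bound
$(\frac1n\sum_k\cK(x_{ik})v_k)_i$ when $\gamma=-3$.

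Let $\theta_i$ be the uniform probability density on the ball $B(x_i,\eta/2)$. By
\eqref{tay} and Schur's test, we may replace $\cK(x_{ik})$ by
$\int\theta_i\,(\cK*\theta_k)$. The vector then becomes $(\int\theta_i\,\cK*w)_i$, with
$w=\frac1n\sum_kv_k\theta_k$. The bound on $\frac1n\sum_k\omega(x_{ik})$ implies
$\frac1n\sum_k\theta_k\le C$. By the Jensen and H\"older inequalities,
\[
\Big|\Big(\int\theta_i\,\cK*w\Big)_i\Big|_{(p)}\le C\|\cK*w\|_{L^p(\RR^3)},\qquad
\|w\|_{L^p(\RR^3)}\le C|v|_{(p)} .
\]
We conclude by the Calder\'on--Zygmund theorem \cite[Ch.~II, Theorem 3]{St}: for a kernel
homogeneous of degree $-3$, smooth and of mean zero on the sphere, the truncated
convolutions are bounded on $L^p(\RR^3)$ uniformly in the truncation.
\end{proof}

\subsection*{The coupling}

In case b), we apply Proposition \ref{bm} with $S_t=S_\eta(X_t)$ and solve \eqref{ps}.
Then
\begin{equation}\label{dec}
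\Delta_t=\int_0^t(\beta_\eta(Y_s)-\beta_\eta(X_s))\,ds+\mathcal N_t+\mathcal R_t,
\end{equation}
where
\begin{align*}
\mathcal N&=N+\int(S_\eta(Y)-S_\eta(X))\,dB,\\
\mathcal R&=\int r\,ds+\int(S_\varepsilon-S_\eta)(Y)\,dB+\int(\beta_\varepsilon-\beta_\eta)(Y)\,ds .
\end{align*}

In case c), we take instead $S_t=S_\eta(Y_t)$. That is, we solve
\[
dY=S_\eta(Y)\big(\Lambda_t(Y)\,dM+\Theta_t(Y)\,dZ\big)+\beta_\eta(Y)\,dt,\qquad Y_0=X_0,
\]
where $\Lambda_t(y),\Theta_t(y)$ are associated with $(S_\eta(y),D_t)$. By \eqref{ell2},
$D_t$ and $D_t^{-1}$ are locally bounded. The coefficients are thus locally Lipschitz in
$y$, and there is a unique solution up to explosion. Until then, by Proposition \ref{bm},
$Y$ solves \eqref{ps}, whose coefficients are Lipschitz. So there is no explosion, and
\eqref{dec} holds with $\mathcal N=N$ and $\mathcal R=\int r\,ds$.

In both cases the pairs $(X^i,Y^i)$ are exchangeable. Let $x(t)=X_{\lfloor nt\rfloor/n}$,
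and let $\tau$ be the minimum of $T$ and the first time at which
\[
x(t)\text{ is not regular,}\quad\text{or}\quad\max_i|X^i_t-x_i(t)|\ge\eta/8,
\quad\text{or}\quad\max_i|\Delta^i_t|\ge\eta/8 .
\]
By BDG and a union bound, the second event occurs in $[0,T]$ with probability at most
$C_pn^{2-p/2}\eta^{-p}\le C_pn^{2-p/6}$, for all $p\ge2$. Together with Lemma \ref{reg},
this shows that the first two events have probability $O(n^{-m})$ for all $m$.

The next lemma controls close encounters, and allows $\varepsilon$ to be arbitrarily small.

\begin{lem}\label{close}
In case b), for all $p\ge2$,
\[
\Big\|\int_0^\tau|(\beta_{\varepsilon,i}-\beta_{\eta,i})(Y_t)|\,dt\Big\|_p\le Cn^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\rho(z)=(|z|^2+\varepsilon^2)^{1/2}$ and
\[
j_i=\frac1n\sum_{k\ne i}\frac{\1_{\rho(Y^{ik})\le2\eta}}{\rho(Y^{ik})},\qquad
J_i=\int_0^\tau j_i\,dt\le T/\varepsilon .
\]
Since $\gamma\ge-2$, we have $|(\beta_{\varepsilon,i}-\beta_{\eta,i})(Y)|\le Cj_i$, so it
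suffices to bound $J_i$. Before $\tau$, regularity gives
$|\beta_{\varepsilon,i}(Y)|\le C(L+j_i)$.

The martingale part of $Y^{ik}$ has rate
$Q=\frac1n\sum_l(a_\varepsilon(Y^{il})+a_\varepsilon(Y^{kl}))$, plus
$\frac2na_\varepsilon(Y^{ik})$ for (K). This is a nonnegative combination of projections
of rank two, so $Q\le\frac12(\tr Q)\Id$. Before $\tau$ we have $c\le\tr Q\le CL^2$; the
lower bound holds because, by \eqref{regb}, at least $n/3$ indices $l$ satisfy
$|Y^{il}|\ge c$. Hence
\[
\tr(Q\nabla^2\rho)=\frac1\rho\Big(\tr Q-\frac{z^*Qz}{\rho^2}\Big)\ge\frac c\rho .
\]

Take a smooth $\chi$ with $\chi(u)=u$ on $[0,2]$ and $\chi=0$ on $[3,\infty)$, and let
$\psi=\eta\chi(\rho/\eta)$. Then $|\psi|\le C\eta$, $|\nabla\psi|\le C$, and
$|\nabla^2\psi|\le C/\eta$ where $\rho\ge2\eta$. Let $\iota_{ik}=\1_{|x_{ik}(t)|\le4\eta}$.
Before $\tau$, we have $\sum_k\iota_{ik}\le L$, and $Y^{ik}$ is outside the support of
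$\psi$ if $\iota_{ik}=0$. It\^o's formula for $\frac1n\sum_{k\ne i}\psi(Y^{ik})$ therefore
gives
\[
J_i\le\frac{CL^3}{n\eta}+C|\cM^i_\tau|+\frac Cn\int_0^\tau\sum_k\iota_{ik}(j_i+j_k)\,dt,
\qquad[\cM^i]_\tau\le\frac{CL^4}{n^2}.
\]
Let $\bar J=\frac1n\sum_iJ_i$. The average over $i$ of the integral term is at most
$CL\bar J/n$, which is absorbed by the left side for large $n$. Thus
$\|\bar J\|_p\le CL^3n^{-2/3}$. For fixed $i$, the integral term is at most
$CLJ_i/n+C\bar J$. Hence $\|J_i\|_p\le CL^3n^{-2/3}\le Cn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} b) and c)]
Take $p=30$. We estimate the three terms of \eqref{dec} before $\tau$. By Lemma
\ref{drift}, $|\beta_\eta(Y)-\beta_\eta(X)|_{(p)}\le C|\Delta|_{(p)}$.

Let $s_i^2$ be the trace of the rate of $\mathcal N^i$, and $x=x(t)$. We use \eqref{lip},
and \eqref{row} with $y=X_t$ in case b) and $y=Y_t$ in case c). This gives respectively
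\begin{align*}
s_i^2&\le C\hat e_i+\frac Cn\sum_{k\ne i}\omega(x_{ik})(|\Delta^i|^2+|\Delta^k|^2),\\
s_i&\le C\hat e_i^{1/2}+\frac Cn\sum_{k\ne i}(\jb{x_i}+\jb{x_k})^{-\gamma/2}
|x_{ik}|_\eta^{1+\gamma}(|\Delta^i|+|\Delta^k|).
\end{align*}
In both cases, Schur's test yields $|s|_{(p)}\le C|\hat e^{1/2}|_{(p)}+C|\Delta|_{(p)}$.

Finally, $\|\sup_{t\le\tau}|\mathcal R^i_t|\|_p\le Cn^{-1/2}$. This follows from Lemmas
\ref{cons2} and \ref{close}, except for the stochastic integral in case b). There
$|(\sigma_\varepsilon-\sigma_\eta)(z)|^2\le C\1_{|z|\le\eta}$, so its rate is at most
$\frac Cn\#\{k:|X^{ik}_t|\le2\eta\}$. This cardinality has bounded moments, and BDG applies.

Let $u(t)=\frac1n\sum_i\EE\sup_{s\le t\wedge\tau}|\Delta^i_s|^p\le1$. These estimates, BDG
and Lemma \ref{cons2} give $u(t)\le C\int_0^tu(s)ds+Cn^{-p/2}$. Hence $u(T)\le Cn^{-p/2}$,
and
\[
\PP(\tau<T)\le Cn^{-4}+n(8/\eta)^pu(T)\le Cn^{-4}.
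\]
By exchangeability and \eqref{crude},
\[
\cE_n\le u(T)^{2/p}+Cn\,\PP(\tau<T)^{1/2}\le C/n.\qedhere
\]
\end{proof}

\section{Optimality of the rates}

\begin{proof}[Proof of Theorem \ref{t3}]
i) Let $P_0=(1-\frac1n)\delta_0+\frac1n\delta_{n^{1/q}}$. Its variance $v$ is at least
$\frac12n^{-1+2/q}$. With probability $(1-1/n)^n\ge1/4$, all the particles start at $0$,
and then they stay there. On the other hand $X^1$ is a martingale, with rate
$a(X^1_t,P_t)\ge\mathrm{Var}(P_t)\ge v$. By the Dambis--Dubins--Schwarz theorem, there is
a universal $c>0$ such that
\[
\PP\Big(\sup_{t\le T}|X^1_t-X^1_0|\le2c\sqrt{vT}\Big)\le1/8.
\]
Under any coupling we thus have, with probability at least $1/8$, both $Y^1\equiv0$ and
$\sup_{t\le T}|X^1_t|>c\sqrt{vT}$. This proves i).

\smallskip
ii) By translation we may assume that $\EE X^1_0=0$. Let
\[
\kappa(t)=\EE\big[(X^1_t-X^1_0)\cdot X^1_0\big]=\int_0^t\EE\big[b(X^{12}_s)\cdot X^1_0\big]ds .
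\]
The variables $b(X^{12}_s)\cdot X^1_0$ are bounded in $L^{5/4}$ (by \eqref{conv} if
$\gamma<0$) and converge almost surely as $s\to0$. Their expectations thus tend to
$\frac12\EE[b(X^{12}_0)\cdot X^{12}_0]=-\EE|X^{12}_0|^{2+\gamma}<0$. So we can fix $t\le T$
with $\kappa(t)\ne0$.

Let $\bar X,\bar Y$ be the empirical means. The drift kernel being odd, $\bar Y$ is a square
integrable martingale, which is constant for (K). Therefore
\[
\EE[(\bar Y_t-\bar Y_0)\cdot\bar Y_0]=0,\qquad
\EE[(\bar X_t-\bar X_0)\cdot\bar X_0]=\kappa(t)/n .
\]
Subtracting, we obtain for any coupling
\[
\frac{|\kappa(t)|}n\le\|\bar X_t-\bar X_0\|_2\,\|\bar X_0-\bar Y_0\|_2
+\|\bar X_t-\bar Y_t-\bar X_0+\bar Y_0\|_2\,\|\bar Y_0\|_2\le C\sqrt{\cE_n/n}.\qedhere
\]
\end{proof}

\end{document}
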